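\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{Burkholder's weak type inequality\\ for (F4) filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Burkholder's theorem, a transform $g$ of an $L^1$-bounded martingale $f$ by
bounded predictable multipliers satisfies a weak type maximal inequality and
converges almost surely, whatever the filtration. For martingales with $d$
indices under the commutation condition (F4), the expected counterpart is
\[
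\P\Big(\sup_n|g_n|>\lambda\Big)\lesssim_d
\sup_n\E\,\frac{|f_n|}{\lambda}\log^{d-1}\Big(e+\frac{|f_n|}{\lambda}\Big).
\]
The available arguments need either a regular filtration or an additional
logarithm. We prove the inequality for every $d$, every (F4) filtration and every
Hilbert space valued $g$ differentially subordinate to $f$. In particular, bounded
transforms of $L\log L$-bounded two-parameter martingales converge almost surely.
The power of the logarithm is optimal.
\end{abstract}

\section{Introduction}
Time is discrete, $\N=\{0,1,\ldots\}$, all $\sigma$-algebras contain the null
sets, and martingales take values in real separable Hilbert spaces. For a
one-parameter filtration with conditional expectations $\E_k$, put
$\Delta_k=\E_k-\E_{k-1}$, where $\E_{-1}=0$. A martingale $g$ is
\emph{differentially subordinate} to $f$ if $|\Delta_kg|\le|\Delta_kf|$ for all
$k$. The basic example is the \emph{transform} $\Delta_kg=v_k\Delta_kf$ by a
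predictable scalar sequence with $|v_k|\le1$. Our starting point is the theorem of
Burkholder \cite{burk66,burk91}.

\begin{thm}[Burkholder]\label{burk}
If $g$ is differentially subordinate to $f$, then
\[\lambda\,\P\Big(\sup_k|g_k|>\lambda\Big)\le2\sup_k\E|f_k|\qquad(\lambda>0).\]
If the right-hand side is finite, then $g$ converges almost surely.
\end{thm}

Consider next $d$ filtrations $(\F^i_k)_{k\in\N}$, $i=1,\ldots,d$, whose
conditional expectations $\E^i_k$ all commute. For $n\in\N^d$, the operator
$\E_n=\prod_i\E^i_{n_i}$ is the conditional expectation onto
$\F_n=\bigcap_i\F^i_{n_i}$, and
\[\E_m\E_n=\E_{m\wedge n}.\]
This identity is the (F4) condition, and every filtration $(\F_n)_{n\in\N^d}$
satisfying it arises in this way. We order $\N^d$ coordinatewise and put
$\Delta_n=\prod_i\Delta^i_{n_i}$. For a martingale $(f_n)$ we write
$\Delta_nf=\Delta_nf_n$, so that $f_n=\sum_{m\le n}\Delta_mf$, and
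\[Mf=\sup_n|f_n|,\qquad Sf=\Big(\sum_n|\Delta_nf|^2\Big)^{1/2}.\]
Let $k^-=\max(k-1,0)$ and $n^-=(n_1^-,\ldots,n_d^-)$. A sequence $(v_n)$ is
\emph{adapted} if each $v_n$ is $\F_n$-measurable, and \emph{predictable} if each
$v_n$ is $\F_{n^-}$-measurable. Transforms and differential subordination are
defined as for $d=1$. The role of $L^1$ passes to the Orlicz class of the convex
function
\[\Phi(t)=t\log^{d-1}(e+t).\]

It goes back to Cairoli \cite{cairoli} that $Mf$ is of weak type on this class.
Two-parameter transforms were studied by M\'etraux \cite{metraux} and Ledoux
\cite{ledoux}, and their $L^p$ theory for $p>1$ follows by iteration. Iteration
also gives the weak type of $Sf$: one applies Theorem \ref{burk} in one parameter,
starting from the $L^1$ norm of the square function in the other parameters
(compare \cite{fi}). If $d=2$ and the filtrations are regular, that is,
$\E^i_kh\lesssim\E^i_{k^-}h$ for $h\ge0$, then Brossard's inequalities allow one to
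pass from $Sg$ to $Mg$ in weak $L^1$; see \cite{brossard,weisz}. Related endpoint
estimates in product harmonic analysis can be found in \cite{gs,feff,bp}.

Without regularity this route fails, as Proposition \ref{example} below shows. The
best substitute we know comes from the recent inequality $\E Mg\lesssim\E Sg$ of
Rzeszut \cite{rz}, for $d=2$. It controls $Mg$ when $f$ is bounded in
$L\log^2L$, which is one logarithm more than Cairoli's theorem asks for. To our
knowledge, the case of $L\log L$ has remained open even for $d=2$ and deterministic
multipliers.

We prove that, for every $d$ and every (F4) filtration,
\begin{equation}\label{main}
\P(Mg>\lambda)\lesssim_d\sup_n\E\,\Phi(|f_n|/\lambda)
\end{equation}
whenever $g$ is differentially subordinate to $f$. We then deduce the almost sure
convergence of $g$.

The proof gives a multiparameter version of Gundy's decomposition \cite{gundy}. We
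stop $f$ when the martingale of $|f|$ exceeds $\lambda$. For $d=1$ this produces a
single overshoot, which optional stopping bounds in $L^1$. For $d\ge2$ there are
overshoots along the whole boundary of a random region. The idea we take from
\cite{rz} is that a Davis decomposition of adapted sequences can be obtained by
convexification, with no stopping times. It bounds the largest overshoot by the
square function of the stopped martingale. Our main estimate, \eqref{key}, bounds
that square function by the square root of the largest overshoot, and so the
argument closes.

\section{Preliminaries}
In this section and in Theorem \ref{gundythm}, the indices run over
$J=\{0,\ldots,N\}^d$, random variables are $\F_{(N,\ldots,N)}$-measurable, and a
martingale is identified with its last term. Implicit constants depend only on $d$,
unless indicated otherwise.

\subsection{Commuting filtrations}
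For $A\subseteq\{1,\ldots,d\}$ write $n_A=(n_i)_{i\in A}$ and
\[\E^A_n=\prod_{i\in A}\E^i_{n_i},\qquad
\Delta^A_n=\prod_{i\in A}\Delta^i_{n_i},\qquad M^Ah=\max_{n_A}|\E^A_nh|.\]
An empty product is the identity. The operators $\Delta^A_n$ with distinct $n_A$
are mutually orthogonal projections in $L^2$, and
$\E^A_m\Delta^A_n=\one_{\{n_A\le m_A\}}\Delta^A_n$. If a bounded scalar function is
$\F^i_{n_i^-}$-measurable for each $i\in A$, then multiplication by it commutes
with $\Delta^A_n$. Doob's inequality, applied once in each parameter, gives
$\|M^Ah\|_2\le2^d\|h\|_2$. Hence, for any $Y_{n_A}\in L^2$,
\begin{equation}\label{doob}
\Big\|M^A\sum_{n_A}\Delta^A_nY_{n_A}\Big\|_2^2\le4^d\sum_{n_A}\E|Y_{n_A}|^2.
\end{equation}

The next lemma is a weighted form of Brossard's inequality \cite{brossard}, proved
by his level set argument. We use the convention $0/0=0$.

\begin{lem}\label{bross}
Let $B\subseteq\{1,\ldots,d\}$. For $m\in\{0,\ldots,N\}^B$, let $\omega_m\ge0$ be
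$\F^i_{m_i^-}$-measurable for each $i\in B$, and let $Z_m\in L^1$ vanish on
$\{\omega_m=0\}$. Then
\[\E M^B\Big(\sum_m\Delta^B_mZ_m\Big)\lesssim
\big\|\max_m\omega_m\big\|_2\Big(\sum_m\E\frac{|Z_m|^2}{\omega_m^2}\Big)^{1/2}.\]
\end{lem}

\begin{proof}
Put $\omega^*=\max_m\omega_m$. For $l\in\Z$, let
\[Z^l_m=Z_m\one_{\{2^l<\omega_m\le2^{l+1}\}},\qquad h^l=\sum_m\Delta^B_mZ^l_m.\]
The indicator commutes with $\Delta^B_m$. Thus every term of $h^l$, and hence
$M^Bh^l$, vanishes outside $\{\omega^*>2^l\}$. By Cauchy--Schwarz and \eqref{doob},
\[\E M^Bh^l\lesssim2^l\,\P(\omega^*>2^l)^{1/2}
\Big(\sum_m\E\frac{|Z^l_m|^2}{\omega_m^2}\Big)^{1/2}.\]
We have $Z_m=\sum_lZ_m^l$ in $L^1$, with disjointly supported terms. It remains to
sum over $l$, using Cauchy--Schwarz and
$\sum_l4^l\P(\omega^*>2^l)\le\frac43\|\omega^*\|_2^2$.
\end{proof}

\subsection{Davis decomposition}
For $d=2$ and scalar sequences, the following inequality is contained in the
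argument of \cite{rz}. There an adapted sequence is split into four parts, one for
each set of parameters in which it is to be summed absolutely. The splitting is
found by convexifying $L^1(\ell^2)$ to $L^2(\ell^4)$ and passing to the dual, where
norming sequences are built from conditional expectations of a power of the square
function. We follow this method, but read the $2^d$ parts directly from those
conditional expectations. The result is only a tool here, and we claim no novelty
for it.

\begin{thm}\label{davis}
For every adapted sequence $(X_n)$,
\[\E M\Big(\sum_n\Delta_nX_n\Big)\lesssim\E\Big(\sum_n|X_n|^2\Big)^{1/2}.\]
\end{thm}

\begin{proof}
Let $S=(\sum_n|X_n|^2)^{1/2}\in L^1$ and $\varepsilon>0$. We convexify by putting
$w=(S+\varepsilon)^{1/2}\in L^2$, and write $w_n=\E_nw$. Jensen's inequality gives
$w_n^{-2}\le\E_n(w^{-2})$. Since $X$ is adapted,
\begin{equation}\label{jensen}
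\sum_n\E\frac{|X_n|^2}{w_n^2}\le\E\frac{S^2}{S+\varepsilon}\le\E S.
\end{equation}
Below, $B$ denotes the complement of $A$. Expanding
$\E_n=\prod_i(\Delta^i_{n_i}+\E^i_{n_i-1})$, we get
\[w_n=\sum_Aw^A_n,\qquad w^A_n=\Delta^A_n\prod_{i\in B}\E^i_{n_i-1}w.\]
The variable $w^A_n$ is $\F^i_{n_i^-}$-measurable for each $i\in B$. By Doob's
inequality and orthogonality,
\begin{equation}\label{wA}
\sum_{n_A}\big\|\max_{n_B}|w^A_n|\big\|_2^2
\le\sum_{n_A}\|M^B\Delta^A_nw\|_2^2\lesssim\|w\|_2^2.
\end{equation}
Fix an ordering of the sets $A$. Let $X^A_n=X_n$ on the event where $A$ is the
first set maximizing $|w^A_n|$, and let $X_n^A=0$ elsewhere. Then
$X_n=\sum_AX^A_n$, and $|w^A_n|\ge2^{-d}w_n>0$ wherever $X^A_n\ne0$.

Fix $A$ and write
\[\sum_n\Delta_nX^A_n=\sum_{n_A}\Delta^A_nh_{n_A},\qquad
h_{n_A}=\sum_{n_B}\Delta^B_nX^A_n.\]
For any $h$ we have
$\E_m\Delta^A_nh=\one_{\{n_A\le m_A\}}\Delta^A_n\E^B_mh$. Since $\Delta^A_n$ is a
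signed sum of at most $2^d$ conditional expectations, it follows that
$\E M(\Delta^A_nh)\le2^d\,\E M^Bh$. Lemma \ref{bross} now gives
\begin{align*}
\E M\Big(\sum_n\Delta_nX^A_n\Big)
&\lesssim\sum_{n_A}\big\|\max_{n_B}|w^A_n|\big\|_2
\Big(\sum_{n_B}\E\frac{|X^A_n|^2}{|w^A_n|^2}\Big)^{1/2}\\
&\lesssim\|w\|_2\,(\E S)^{1/2},
\end{align*}
where the last step uses Cauchy--Schwarz, \eqref{jensen} and \eqref{wA}. Sum over
$A$ and let $\varepsilon\to0$.
\end{proof}

\subsection{Convexity inequalities}
We use Bellman functions of the form $|v|^2/\varphi(t)$, which are familiar from
the theory of weights; see, for example, \cite{ntv}. For $t\ge1$ and
$0\le m\le d-1$, put
\[\ell(t)=2d+\log t,\qquad\psi_m(t)=\frac{\ell(t)^m}{t}.\]
Each $\psi_m$ is decreasing, because $\ell>m$.

\begin{lem}\label{convex}
Let $(v_k)_{k=0}^N$ and $(U_k)_{k=0}^N$ be martingales on the same one-parameter
filtration, with $U$ real and $U_k\ge1$. Write $dv_0=v_0$ and
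$dv_k=v_k-v_{k-1}$. For $1\le m\le d-1$, $L\ge1$ and any stopping time $\tau$,
\begin{align}
\sum_{k=0}^N\E|dv_k|^2\psi_{m-1}(U_k+U_{k^-})
&\le6\,\E|v_N|^2\psi_m(U_N),\label{logstep}\\
\sum_{k=0}^N\E|dv_k|^2\one_{\{U_k+U_{k^-}\le L\}}
&\lesssim_L\E\frac{|v_N|^2}{U_N},\label{small}\\
\sum_{k=1}^N\E\frac{|dv_k|^2}{U_k}\one_{\{\tau=k,\ U_{k-1}\le LU_k\}}
&\le4L^2\,\E\frac{|v_N|^2}{U_N}.\label{exit}
\end{align}
\end{lem}

\begin{proof}
Let $\varphi>0$ be a $C^2$ function on $[1,\infty)$ with $\varphi'>0$ and
$\varphi''\le0$. Put $b(v,t)=|v|^2/\varphi(t)$. The second derivative of $b$ at
$(v,t)$ in the direction $(x,s)$ equals
\[\frac{2|x|^2}{\varphi}-\frac{4\varphi'\langle sv,x\rangle}{\varphi^2}
+\frac{2\varphi'^2+\varphi|\varphi''|}{\varphi^3}|sv|^2.\]
Minimizing over the vector $sv$ shows that this is at least $2\gamma(t)|x|^2$,
where
\[\gamma=\frac{|\varphi''|}{2\varphi'^2+\varphi|\varphi''|}.\]
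Let $b_k=b(v_k,U_k)$, and let $D_k$ be the difference between $b_k$ and the value
at $(v_k,U_k)$ of the tangent plane to $b$ at $(v_{k-1},U_{k-1})$. By Taylor's
formula,
\[D_k\ge|dv_k|^2\min\{\gamma(t):t\text{ between }U_{k-1}\text{ and }U_k\}\ge0.\]
The linear term has conditional mean zero on each of the sets
$\{|v_{k-1}|+U_{k-1}\le T\}$. Letting $T\to\infty$, we get
$\E_{k-1}b_k=b_{k-1}+\E_{k-1}D_k$. Thus
\begin{equation}\label{tele}
\E b_0+\sum_{k=1}^N\E D_k=\E b_N,
\end{equation}
and $(b_k)$ is a submartingale if $\E b_N<\infty$.

For \eqref{logstep}, take $\varphi=1/\psi_m$. Then
\[\varphi'=\frac1{\ell^m}\Big(1-\frac m\ell\Big),\qquad
\varphi''=-\frac m{t\ell^{m+1}}\Big(1-\frac{m+1}\ell\Big).\]
Since $\ell\ge2(m+1)$, we have $|\varphi''|\ge1/(2t\ell^{m+1})$ and
$2\varphi'^2+\varphi|\varphi''|\le3\ell^{-2m}$. Hence $\gamma\ge\psi_{m-1}/6$, and
$6D_k\ge|dv_k|^2\psi_{m-1}(U_k+U_{k-1})$. The term with $k=0$ is at most $\E b_0$,
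so \eqref{tele} applies.

For \eqref{small}, take $\varphi(t)=t+1-1/t$. Then $t\le\varphi(t)\le t+1$, and
$\gamma$ has a positive minimum on $[1,L]$. Again \eqref{tele} applies.

For \eqref{exit}, take $\varphi(t)=t$ and put $y_k=v_k/U_k$. A direct computation
gives $b_k=U_k|y_k|^2$ and $D_k=U_k|y_k-y_{k-1}|^2$. Moreover,
\[dv_k=(U_k-U_{k-1})y_k+U_{k-1}(y_k-y_{k-1}).\]
On $\{U_{k-1}\le LU_k\}$ we therefore have $|dv_k|^2/U_k\le2L^2(b_k+D_k)$. Optional
stopping gives $\sum_k\E b_k\one_{\{\tau=k\}}\le\E b_N$, and \eqref{tele} gives
$\sum_k\E D_k\le\E b_N$.
\end{proof}

Inequality \eqref{logstep} can be iterated, at the cost of one logarithm per
parameter. Given $f$, put
\begin{equation}\label{sigma}
u=1+|f|,\qquad\sigma^A_n=\prod_{i\in A}\big(\E^i_{n_i}+\E^i_{n_i^-}\big)u\ \ge1.
\end{equation}

\begin{cor}\label{iter}
If $|h|=|f|$ and $A$ has $d-1$ elements, then
\[\sum_{n_A}\E\frac{|\Delta^A_nh|^2}{\sigma^A_n}\lesssim\E\Phi(|f|).\]
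\end{cor}

\begin{proof}
Let $i\in B\subseteq A$ and $B'=B\setminus\{i\}$. For fixed $n_{B'}$, put
$v_k=\E^i_k\Delta^{B'}_nh$ and $U_k=\E^i_k\sigma^{B'}_n$. Then
$dv_{n_i}=\Delta^B_nh$ and $U_{n_i}+U_{n_i^-}=\sigma^B_n$. By \eqref{logstep},
\[\sum_{n_B}\E|\Delta^B_nh|^2\psi_{m-1}(\sigma^B_n)
\le6\sum_{n_{B'}}\E|\Delta^{B'}_nh|^2\psi_m(\sigma^{B'}_n).\]
Start with $B=A$ and $m=1$, and remove the elements of $A$ one at a time. After
$d-1$ steps we reach $6^{d-1}\E|f|^2\psi_{d-1}(1+|f|)\lesssim\E\Phi(|f|)$.
\end{proof}

\section{Proof of the main theorem}
The main theorem divides the differences of $f$ into three classes. The first is
predictably confined to a small set, the second is controlled in $L^1(\ell^2)$, and
the third is controlled in $L^2(\ell^2)$.

\begin{thm}\label{gundythm}
Let $\lambda>0$ and $\kappa=\E\Phi(|f|/\lambda)<\infty$. There are
$\{0,1\}$-valued sequences $\theta_n\le\chi_n$, $n\in J$, with $\chi$ predictable
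and $\theta$ adapted, such that
\begin{align}
\P\Big(\min_n\chi_n=0\Big)&\lesssim\kappa,\label{g1}\\
\E\Big(\sum_n\theta_n|\Delta_nf|^2\Big)^{1/2}&\lesssim\lambda\kappa,\label{g2}\\
\E\sum_n(\chi_n-\theta_n)|\Delta_nf|^2&\lesssim\lambda^2\kappa.\label{g3}
\end{align}
\end{thm}

\begin{proof}
By scaling, we may take $\lambda=1$. Let $u$ be as in \eqref{sigma} and
$u_n=\E_nu$. We call the indices $m$ with $n^-\le m\le n$ the \emph{corners} of
$n$, and denote by $\bar u_n$ the largest value of $u_m$ over these corners. Define
the random set
\[G=\{n\in J:\ u_m\le2\text{ for all }m\le n\}.\]
It contains every index below any of its elements, and $\{n\in G\}\in\F_n$. Put
\[\chi_n=\one_{\{n^-\in G\}},\qquad\theta_n=\chi_n\one_{\{\bar u_n>2\}}.\]

\emph{Step 1: a weighted estimate.} We claim that, both for $h=f$ and for $h=|f|$,
\begin{equation}\label{key}
\sum_n\E\,\chi_n\frac{|\Delta_nh|^2}{\bar u_n}\lesssim\kappa.
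\end{equation}
For a direction $i$, let $A=\{1,\ldots,d\}\setminus\{i\}$. For fixed $n_A$,
consider the $\F^i$-martingales
\[v_k=\E^i_k\Delta^A_nh,\qquad U_k=\E^i_k\sigma^A_n.\]
Then $dv_{n_i}=\Delta_nh$. The variable $U_{n_i}$ is the sum of $u_m$ over the
corners $m$ with $m_i=n_i$, and $U_{n_i^-}$ is the sum over those with
$m_i=n_i^-$. Each sum has $2^{d-1}$ terms, with repetitions if some coordinates of
$n_A$ vanish. By Corollary \ref{iter},
\begin{equation}\label{ends}
\sum_{n_A}\E\frac{|v_N|^2}{U_N}\lesssim\kappa.
\end{equation}

Consider first the terms of \eqref{key} with $\bar u_n\le2$, and take $i=1$. For
these terms $U_{n_1}+U_{n_1^-}\le2^{d+1}$, while $\bar u_n\ge1$. By \eqref{small}
and \eqref{ends}, their total is $\lesssim\kappa$.

The remaining terms have $\theta_n=1$. For a direction $i$ and an index $p_A$, let
\[\tau_{i,p_A}=\min\{k:(k,p_A)\notin G\},\]
where $k$ occupies the $i$-th place and $\min\emptyset=\infty$. This is a stopping
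time for $\F^i$.

Fix a point of the probability space at which $\theta_n=1$, and choose a corner $m$
with $u_m=\bar u_n>2$. Then $n^-\in G$ and $m\notin G$. Move from $n^-$ to $m$ by
raising one coordinate at a time. At some step, in some direction $i$, we leave $G$
and arrive at a corner $p$. Then $p_i=m_i=n_i\ge1$. Since $G$ is closed downwards,
$\tau_{i,p_A}=n_i$. Since $m_i=n_i$, the martingale $U$ for this direction
satisfies
\[\bar u_n\le U_{n_i}\le L\bar u_n,\qquad U_{n_i-1}\le L\bar u_n\le LU_{n_i},
\qquad\text{where }L=2^{d-1}.\]
We have thus proved the pointwise bound
\[\theta_n\frac{|\Delta_nh|^2}{\bar u_n}\le
L\sum_{i:\,n_i\ge1}\ \sum_{n_A^-\le p_A\le n_A}
\frac{|dv_{n_i}|^2}{U_{n_i}}
\one_{\{\tau_{i,p_A}=n_i,\ U_{n_i-1}\le LU_{n_i}\}},\]
in which $A$, $v$ and $U$ depend on $i$ as above. Take expectations. For fixed $i$,
$n_A$ and $p_A$, sum over $n_i$ using \eqref{exit}. There are at most $2^{d-1}$
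choices of $p_A$ for each $n_A$, so \eqref{ends} completes the proof of
\eqref{key}.

\emph{Step 2: the overshoot.} Put
\[W=\max_n\chi_n\bar u_n,\qquad R=\E\,W\one_{\{W>2\}}.\]
Since $J$ is finite, $R<\infty$. We have $\theta_n\bar u_n\le W\one_{\{W>2\}}$.
Hence \eqref{key} and the Cauchy--Schwarz inequality, used as in Garsia's proof of
the Davis inequality \cite{garsia}, give
\begin{equation}\label{two}
\E\Big(\sum_n\theta_n|\Delta_nh|^2\Big)^{1/2}\lesssim(R\kappa)^{1/2},\qquad
\E\sum_n(\chi_n-\theta_n)|\Delta_nh|^2\lesssim\kappa
\end{equation}
for $h=f$ and $h=|f|$.

Take $h=|f|$. Since $\chi$ is predictable, the stopped martingale
$\tilde h=\sum_n\chi_n\Delta_nh$ has differences $\chi_n\Delta_nh$. It therefore
equals $a+b$, where
\[a=\sum_n\Delta_n\big(\theta_n\Delta_nh\big),\qquad
b=\sum_n\Delta_n\big((\chi_n-\theta_n)\Delta_nh\big).\]
By Theorem \ref{davis}, \eqref{doob} and \eqref{two},
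\[\E Ma\lesssim(R\kappa)^{1/2},\qquad\E(Mb)^2\lesssim\kappa.\]
If $\chi_n=1$ and $m\le n$, then $\chi_l=1$ for all $l\le m$, and so
\[\E_m\tilde h=\sum_{l\le m}\Delta_lh=u_m-1.\]
Consequently $W\le1+Ma+Mb$. On $\{W>2\}$ it follows that either $Ma\ge W/4$ or
$Mb\ge W/4>1/2$. Thus
\[W\one_{\{W>2\}}\le4Ma+8(Mb)^2.\]
Taking expectations gives $R\lesssim(R\kappa)^{1/2}+\kappa$. As $R$ is finite, we
conclude that $R\lesssim\kappa$.

\emph{Step 3: conclusion.} Now \eqref{g2} and \eqref{g3} follow from \eqref{two}
with $h=f$. If some $\chi_n$ vanishes, then $J\setminus G$ has a minimal element
$n$, and $u_n>2$ by minimality. Either $n=0$, or $n^-\in G$ and hence $W>2$.
Therefore
\[\P\Big(\min_n\chi_n=0\Big)\le\P(u_0>2)+\P(W>2)\le\E|f|+R\lesssim\kappa.\qedhere\]
\end{proof}

From now on, the indices run over all of $\N^d$.

\begin{cor}\label{weak}
Inequality \eqref{main} holds for every $d\ge1$, every (F4) filtration and every
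martingale $g$ differentially subordinate to $f$.
\end{cor}

\begin{proof}
By monotone convergence, it suffices to consider the indices in $J$. Apply Theorem
\ref{gundythm} to $f$ and write $g=a+b+c$, where
\begin{gather*}
a=\sum_n\Delta_n\big(\theta_n\Delta_ng\big),\qquad
b=\sum_n\Delta_n\big((\chi_n-\theta_n)\Delta_ng\big),\\
c=\sum_n(1-\chi_n)\Delta_ng.
\end{gather*}
Since $|\Delta_ng|\le|\Delta_nf|$, Theorem \ref{davis} and \eqref{g2} give
$\E Ma\lesssim\lambda\kappa$. Likewise, \eqref{doob} and \eqref{g3} give
$\E(Mb)^2\lesssim\lambda^2\kappa$. The martingale $c$ is a transform of $g$, so
$Mc=0$ wherever all the $\chi_n$ equal $1$. By \eqref{g1},
\[\P(Mg>\lambda)\le\frac2\lambda\,\E Ma+\frac4{\lambda^2}\,\E(Mb)^2
+\P\Big(\min_n\chi_n=0\Big)\lesssim\kappa.\qedhere\]
\end{proof}

\begin{cor}
Suppose that $\sup_n\E\Phi(|f_n|)<\infty$. Then every martingale differentially
subordinate to $f$ converges almost surely as $\min_in_i\to\infty$. For any
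predictable scalar sequence $v$, the sums $\sum_{m\le n}v_m\Delta_mf$ converge
almost surely on $\{\sup_m|v_m|<\infty\}$.
\end{cor}

\begin{proof}
For $d=1$ the first assertion is Theorem \ref{burk}, so let $d\ge2$. Write
$\mathbf k=(k,\ldots,k)$. The martingale $(f_{\mathbf k})_k$ is uniformly
integrable. It converges almost surely and in $L^1$ to some $f_\infty$, with
$f_n=\E_nf_\infty$ and $\E\Phi(|f_\infty|)<\infty$. The variables
$\Phi(|f_{\mathbf k}|)\le\E_{\mathbf k}\Phi(|f_\infty|)$ are uniformly integrable,
and $\Phi(2t)\lesssim\Phi(t)$. Hence
\[\E\Phi(|f_\infty-f_{\mathbf k}|/\lambda)\to0\qquad\text{for every }\lambda>0.\]
If $g$ is differentially subordinate to $f$, then $(g_n-g_{n\wedge\mathbf k})_n$ is
differentially subordinate to $(\E_n(f_\infty-f_{\mathbf k}))_n$. By Corollary
\ref{weak} and Jensen's inequality,
$\delta_k=\sup_n|g_n-g_{n\wedge\mathbf k}|$ tends to $0$ in probability, and so
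almost surely along a subsequence. Since $|g_m-g_n|\le2\delta_k$ for
$m,n\ge\mathbf k$, the martingale $g$ converges.

For the second assertion, apply the first to the multipliers
$T^{-1}v_m\one_{\{|v_m|\le T\}}$, $T=1,2,\ldots$.
\end{proof}

The constants do not depend on the filtration, so Corollary \ref{weak} applies on
every finite grid in continuous time. Thus, for an $L\log^{d-1}L$-bounded
martingale indexed by $[0,1]^d$ and satisfying (F4), the integrals of elementary
predictable processes bounded by $1$ form a set that is bounded in probability.

The standard example shows that $\Phi$ is optimal in \eqref{main}, already for
$g=f$. On $[0,1)^d$ with the dyadic filtrations, let
$f=2^{m+1}\one_{[0,2^{-m})^d}$. Then $Mf\ge2$ on each of the disjoint boxes
$\prod_i[2^{k_i-m-1},2^{k_i-m})$ with $k\in\N^d$ and $k_1+\cdots+k_d=m$. Hence
\[\P(Mf>1)\gtrsim m^{d-1}2^{m-md}\simeq\E\Phi(f).\]

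Finally, we show that \eqref{main} cannot be proved by passing through a Hardy norm
in one of the parameters, as it can for regular filtrations.

\begin{prop}\label{example}
There is a real two-parameter martingale $f$ on an (F4) filtration such that
\[\E\sup_j|\E^2_jf|+\E\Big(\sum_j|\Delta^2_jf|^2\Big)^{1/2}<\infty,\]
while a transform of $f$ by deterministic multipliers in $\{-1,0,1\}$ diverges
almost surely.
\end{prop}

\begin{proof}
Let $K\ge1$ and $N=2^K$. Take independent variables
$r_1,\ldots,r_K,\xi_1,\ldots,\xi_N$, where each $r_k$ is a symmetric sign and each
$\xi_j\in\{0,1\}$ has mean $1/N$. Let
\[\F^1_k=\sigma(r_1,\ldots,r_k,\xi),\qquad\F^2_j=\sigma(r,\xi_1,\ldots,\xi_j).\]
Enumerate $\{-1,1\}^K$ as $s^1,\ldots,s^N$ and put
\[f=\sum_{j=1}^N\Big(\xi_j-\frac1N\Big)\prod_{k=1}^K(1+s^j_kr_k).\]
On $\{r=s^j\}$, the only nonzero difference in the second parameter is
$\Delta^2_jf=N\xi_j-1$. So the maximal function and the square function in that
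parameter both equal $|f|$, and $\E|f|\le2$.

Let $v_{k,j}=s^j_k$ for $k,j\ge1$, and $v_{k,j}=0$ otherwise. The corresponding
transform is
\[g=\sum_{j=1}^N\Big(\xi_j-\frac1N\Big)\sum_{k=1}^Kr_k\prod_{l<k}(1+s^j_lr_l).\]
The average over $j$ of $\prod_{l<k}(1+s^j_lr_l)$ equals $1$. Hence
$g=-\sum_kr_k$ on the event $\{\xi=0\}$. This event is independent of $r$ and has
probability at least $1/4$. The Paley--Zygmund inequality now gives
$\P(|g|\ge\sqrt K/2)\ge3/64$.

Take independent copies $(f^{(q)},g^{(q)})$, $q\ge1$, of this construction with
$K=4^{q+1}$. Let the first filtration reveal the signs, and the second the
variables $\xi$, one copy after another. The martingale $\sum_q2^{-q}f^{(q)}$
satisfies the stated bound. Use the multipliers above when both indices belong to
the same copy, and $0$ otherwise. At the pair of indices that ends the $Q$-th copy,
the transform equals $\sum_{q\le Q}2^{-q}g^{(q)}$. By the Borel--Cantelli lemma,
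almost surely infinitely many terms of this series have modulus at least $1$.
\end{proof}

\end{document}
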